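\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\s}{\slashed}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Kinematic Corrections at All Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kinematic power corrections to off-forward reactions come from twist-two operators and their total derivatives.
For a general QCD operator they have been known to twist four, and all-twist results exist only for products of conformal currents.
I derive a closed formula, valid at every twist, for the tree-level kinematic part of any flavor-nonsinglet chiral-even operator.
It covers the quark bilinear with an arbitrary Wilson line off the light cone, and hence all finite-$t$ and target mass
corrections to quasi- and pseudo-GPDs. The twist-five terms are written out for all moments.
\end{abstract}

\section{Introduction}

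Some power corrections need no new nonperturbative input. Nachtmann showed in 1973 \cite{Nachtmann} that the target mass dependence
of deep-inelastic scattering follows from the trace subtractions in twist-two operators. Wandzura and Wilczek \cite{WW} found
a similar contribution to $g_2$. If momentum is transferred to the target, the total derivatives of twist-two operators,
or descendants, contribute as well. The sum of these effects is called the kinematic correction.
Braun's review \cite{Review} explains its importance for the extraction of generalized parton distributions (GPDs).

The difficulty lies in the divergence of a twist-two operator. It vanishes for free quarks \cite{FGPG}, and in QCD it
equals a quark-antiquark-gluon operator. It must therefore be separated from the ``genuine'' higher-twist operators with the same fields.

Two methods are available. Braun and Manashov \cite{BM} used the hermiticity of the evolution equations to find
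the kinematic part of an arbitrary nonsinglet operator, but only at twist four.
Braun, Ji and Manashov \cite{BJM1} used conformal symmetry to reach all twists, and applied the result to deeply virtual Compton scattering
up to twist six \cite{BJM2,BJM3}. Their method requires a product of local conformal operators.

The operator used in lattice calculations of quasi- and pseudo-distributions \cite{Ji,Radyushkin} is not of this type, because a conformal
transformation bends its straight Wilson line. Its kinematic part is known at twist three \cite{Braun23} and, from the recent work of
Braun and Jiang \cite{BJ}, at twist four. As noted there, several invariant amplitudes receive their first power corrections at twist five.

Here I construct the kinematic projection for arbitrary twist and arbitrary Wilson lines. The definition is that of Ref.~\cite{BM}, and the
use of conformal symmetry to fix descendants goes back to Refs.~\cite{FGG,BJM1}. The new ingredient is an explicit, conformally covariant
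potential for the gluon field between the quark and the antiquark. Its curl gives all three-particle operators, and its line integral gives the
dependence on the Wilson line. Section~\ref{sec:result} states the result, Sects.~\ref{sec:cov}--\ref{sec:two} derive it, and
Sect.~\ref{sec:quasi} applies it to quasi-GPDs.

\section{The kinematic projection}\label{sec:result}

The fields $\bar q$ and $q$ are massless and have different flavors, and $D=\partial-iA$.
Nonlocal operators are generating functions of local ones, so all identities hold order by order in the short-distance expansion.
I write $z=x_1-x_2$, $x_{iw}=x_i-w$ and $\bar u=1-u$. Define two Dirac matrices that anticommute with $\gamma_5$ by
\begin{align}
 \tfrac14\tr(\Gamma\mathcal Q_C)&=\bar q(x_1)\Gamma[x_1,x_2]_C\,q(x_2), &
 \tfrac14\tr(\Gamma\mathcal F_{\mu\nu})&=\bar q(x_1)\Gamma\, iF_{\mu\nu}(w)\,q(x_2),
\end{align}
for $\Gamma=\gamma_\alpha,\gamma_\alpha\gamma_5$. Here $C$ is any path from $x_2$ to $x_1$, and Wilson lines are implied in $\mathcal F$.
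Every nonsinglet chiral-even operator is a combination of Taylor coefficients of $\mathcal Q$ and $\mathcal F$ and of operators with four or more fields.

The conformal twist-two operator with $N$ derivatives, $O_N(x,v)$, is a harmonic polynomial of degree $N+1$ in an auxiliary vector $v$.
Its normalization and its divergence $K_N$ are defined by
\begin{gather}
 \mathcal O(x_1,x_2)\equiv\bar q(x_1)\s z\,q(x_2)\big|_{z^2=0}
 =\sum_{N\ge0}\frac{(2N+3)!}{(N+1)!^2}\int_0^1\!du\,(u\bar u)^{N+1}O_N(x_2+uz,z),\notag\\
 K_N(x,v)=\partial_x\!\cdot\partial_v\,O_N(x,v).
\end{gather}
One has $K_0=0$. For $N\ge1$, $K_N$ is a three-field conformal primary of spin $N$ and twist four.

The \emph{kinematic} operators are the $O_N$, their axial partners, and all their total derivatives.
The \emph{genuine} operators are those with four or more fields, together with the three-field operators that are orthogonal to the
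vector and axial $K_N$ and all their derivatives. The scalar product is the free two-point function.

I use two facts from representation theory.
First, the free chiral-even bilinears decompose into irreducible families of conserved currents, one vector and one axial family for each spin \cite{Dolan}.
Second, a symmetric traceless primary of twist four generates an irreducible family with no relations among its derivatives \cite{Mack}.
Hence every operator is uniquely the sum of a kinematic and a genuine one, and the splitting is conformally covariant.

One-loop evolution also respects the splitting. It does not lower the number of fields, it commutes with the conformal group \cite{BMR},
and on the twist-four primaries it is hermitian with eigenvector $K_N$ \cite{BM}.

From now on $\mathcal Q$ and $\mathcal F$ denote the kinematic parts due to a single $O_N$. The axial contributions follow by
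replacing $O_N$ with its axial partner and multiplying by $\gamma_5$ from the left.
Define the mirror image $X^c$ of an expression $X$ by exchanging $x_1\leftrightarrow x_2$, reversing the path and the order of the Dirac matrices,
and multiplying by $(-1)^N$. Charge conjugation combined with flavor exchange gives $\mathcal Q^c=\mathcal Q$ and $\mathcal F^c=-\mathcal F$.

The main result is that, to all twists,
\begin{equation}
 \boxed{\;\mathcal F_{\mu\nu}=\frac{\partial\mathcal A_\nu}{\partial w^\mu}-\frac{\partial\mathcal A_\mu}{\partial w^\nu},
 \qquad
 \mathcal Q_C=\tfrac12(\mathcal B+\mathcal B^c)+\int_C dw^\mu\mathcal A_\mu\;}
 \label{main}
\end{equation}
with $\mathcal B$ and $\mathcal A$ as follows. The path-independent term is given by the light-ray operator,
\begin{equation}
 \mathcal B=\frac12\s\partial_z\!\int_0^1\!du\,\big[\mathcal R(x_1,x_1-uz)\big]_{lt},\qquad
 \mathcal R(x_1,x_2)=\s z\s\partial_1\!\int_0^1\!\frac{du}{u}\,\mathcal O(x_2+uz,x_2).
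 \label{B}
\end{equation}
In the first equation $x_1$ is held fixed, and $[f]_{lt}$ is the harmonic function of $z$ that equals $f$ at $z^2=0$ \cite{BB}.
The derivative $\s z\s\partial_1$ is tangent to the light cone. Since Eq.~(\ref{B}) does not contain $N$, it holds equally for the sum over $N$.

The potential vanishes for $N=0$. For $N\ge1$ it is
\begin{equation}
 \mathcal A_\mu=\mathsf A_\mu-\mathsf A^c_\mu,\qquad
 \mathsf A_\mu=\big(1-\tfrac12\gamma^\nu\s z\,\partial_{2\nu}\big)\,\s x_{1w}\gamma_\mu\,T(x_1,w,x_2).
 \label{A}
\end{equation}
To write down $T$, introduce four Feynman parameters with measure $[d\alpha]=d^4\alpha\,\delta(1-\sum\alpha_i)$, and set
\begin{gather}
 \Sigma_1=\alpha_1(y-x_1)^2+\alpha_3(y-w)^2,\qquad \Sigma_2=\alpha_2(y-x_2)^2+\alpha_4(y-w)^2,\notag\\
 W^\mu=\tfrac12\big(\Sigma_2\,\partial_y^\mu\Sigma_1-\Sigma_1\,\partial_y^\mu\Sigma_2\big),\qquad
 \s K=\s\partial_vK_N(y,v)\big|_{v=W}.
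\end{gather}
Then $\Sigma_1+\Sigma_2=(y-x_0)^2-R^2$, where
\[
 x_0=\alpha_1x_1+\alpha_2x_2+(\alpha_3+\alpha_4)w,\quad
 R^2=-\alpha_1\alpha_2z^2-(\alpha_3+\alpha_4)(\alpha_1x_{1w}^2+\alpha_2x_{2w}^2).
\]
With $r=y-x_0$, $d_1=x_1-x_0$ and $d_w=w-x_0$,
\begin{align}
 T=-\frac{(2N+3)!}{8\,(N+1)!\,(N+2)!\,\gamma_N}\int[d\alpha]\,\frac{\alpha_1^2}{R^{2N}}
 \Big\langle&(\s r-\s d_w)\s K(\s r-\s d_1)\notag\\
 &+\frac{N+2}{R^2}(R^2-\s d_w\s r)\s K(R^2-\s r\s d_1)\Big\rangle .
 \label{T}
\end{align}
Here $\gamma_N$ is the one-loop twist-two anomalous dimension without its color factor, and the brackets denote the average over the four-dimensional
ball with center $x_0$ and radius $R$:
\begin{equation}
 \gamma_N=\sum_{k=1}^N\Big(\frac1k+\frac1{k+2}\Big),\qquad
 \langle f\rangle=\sum_{k\ge0}\frac{2\,(R^2\partial_y^2/4)^k}{k!\,(k+2)!}\,f(y)\Big|_{y=x_0}.
\end{equation}
The negative powers of $R^2$ cancel, as shown below, so each order of the expansion requires only integrals of polynomials.
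Between hadron states $O_N(y,v)$ becomes $e^{i(p'-p)y}$ times a conformal moment of the GPDs.

\section{Conformal covariance}\label{sec:cov}

For $N\ge1$ one may treat $O_N(x,v)$ as an arbitrary classical field.
The Taylor coefficients of a covariant expression span an invariant subspace of operators. Irreducibility therefore gives two rules.
\begin{enumerate}
\item[(i)] A covariant linear functional of $K_N$ is fixed by its values on the constant fields $K_N=(nv)^N$, $n^2=0$.
\item[(ii)] A covariant linear functional of $O_N$ that vanishes for constant $O_N$ depends only on $K_N$.
\end{enumerate}

Equations (\ref{A}) and (\ref{T}) are manifestly covariant under Poincar\'e and scale transformations. For a special conformal transformation write
\begin{equation}
 x'=\frac{x-x^2Y}{\sigma},\quad S=1-\s x\s Y,\quad \tilde S=1-\s Y\s x,\quad \sigma=S\tilde S=1-2xY+x^2Y^2,
\end{equation}
with a subscript indicating the point. Then $\s x_i-\s x_j=S_i(\s x'_i-\s x_j')\tilde S_j$ and $\s\partial'=\tilde S\gamma^\nu S\,\partial_\nu$.
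The fields transform as
\begin{equation}
 K_N(x,v)=\sigma^{-4}K'_N\big(x',(v\partial)x'\big),\qquad
 \mathcal Q=\frac{S_2\,\mathcal Q'\,\tilde S_1}{\sigma_1^2\sigma_2^2}.
 \label{law}
\end{equation}

Consider Eq.~(\ref{T}). The identities below are rational in $x_0$ and $R^2$ at each order, so one can argue with a real Euclidean ball.
Write the average as $2/(\pi^2R^4)$ times the integral over $\Sigma_1+\Sigma_2<0$. The integrand is then homogeneous of degree $-4$ in the $\alpha_i$,
so each $\alpha_i$ may be multiplied by the factor $\sigma$ of its point. This gives $\Sigma_{1,2}=\sigma_y\Sigma'_{1,2}$.
Consequently the ball, the vector field $W$ and the quadratic form $R^2$ go over into their primed counterparts, and $d^4y\,\sigma_y^{-4}=d^4y'$.

The first Dirac structure is $(\s y-\s w)\s K(\s y-\s x_1)$, and it acquires the factors $S_w\ldots\tilde S_1$.
The coefficient of $\partial K_N/\partial v^\mu$ in it is a conformal Killing vector field of $y$.
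The coefficient in the second structure is $-(N+2)$ times the image of this field under inversion in the boundary of the ball,
so it transforms in the same way. Hence
\begin{equation}
 T=\frac{S_w\,T'\,\tilde S_1}{\sigma_1^3\,\sigma_w^2\,\sigma_2}.
 \label{Tlaw}
\end{equation}
Next use
\begin{gather*}
 \s x'_{1w}d\s w'=S_1^{-1}\s x_{1w}d\s w\,S_w/\sigma_w^2,\qquad
 \gamma^\nu\s z'\partial'_{2\nu}=\tilde S_2\gamma^\nu\s z\tilde S_1^{-1}\partial_{2\nu},\\
 S_2\tilde S_1=\sigma_2+\tfrac12(\s\partial\sigma_2)\s z .
\end{gather*}
Together with Eq.~(\ref{Tlaw}), these show that $\mathcal A_\mu dw^\mu$ transforms like $\mathcal Q$.
The smearing over a ball is borrowed from the literature on holographic operator product expansions \cite{HKLL,Czech,Chen}.
The two factors in Eq.~(\ref{A}) are spin-raising operations in the sense of Penrose \cite{Penrose}.

It remains to evaluate $T$ for $K_N=(nv)^N$, where $\s K=N\s n(nW)^{N-1}$. One has
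\[
 W=(R^2-r^2)V+(2rV+\eta)\,r,\qquad V=\alpha_1d_1+\alpha_3d_w,
\]
with $\eta$ independent of $r$. Since $n^2=0$, every factor $n$ in an average must either be contracted with $V$ or carry a free index.
Counting powers of $n$ and $V$, and using the symmetry $(r,\eta)\to(-r,-\eta)$, gives
\begin{gather}
 \langle(nW)^k\rangle=\frac{2(R^2nV)^k}{k+2},\qquad \langle\s r\,(nW)^k\rangle\propto\s n,\notag\\
 \langle\s r\s n\s r\,(nW)^k\rangle=-\frac{2R^2\s n\,(R^2nV)^k}{(k+2)(k+3)} .
\end{gather}
To find the constants, take $\eta=0$ and $V=n^*$. Then $nW=(R^2-r_\perp^2)\,nV$, and $\beta=r_\perp^2/R^2$ has density $2\bar\beta$.
This gives the first average. The last one follows from the first by contraction with $V$.

The terms containing $d_w$ or $d_1$ in Eq.~(\ref{T}) now vanish or cancel, and the bracket equals
\[
 \frac{2N(N+3)}{N+2}\,R^{2N}(nV)^{N-1}\s n .
\]
By covariance the factor $R^{2N}$ appears for all conformal images of constant fields. By irreducibility it then appears for every polynomial field.
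Finally put $(\alpha_1,\alpha_3,\alpha_2,\alpha_4)=(\beta a,\beta\bar a,\bar\beta b,\bar\beta\bar b)$ and integrate over $\beta$.
With $\xi_i=nx_i$ and $\xi_{ij}=\xi_i-\xi_j$, the result is $T=\s n\,\rho$, where
\begin{gather}
 \rho=\rho_N(\xi_{1w},\xi_{w2})=-c_N\int_0^1\!da\int_0^1\!db\;a^2\,(a\,\xi_{1w}+b\,\xi_{w2})^{N-1},\notag\\
 c_N=\frac{N(N+3)}{4(N+1)(N+2)\gamma_N}.
 \label{rho}
\end{gather}
The curl of $\mathsf A$ is then, with $\nabla_i=\partial/\partial\xi_i$,
\begin{equation}
 \mathsf F_{\mu\nu}=-\big(1-\tfrac12\s n\s z\,\nabla_2\big)\big(1-\tfrac14\s x_{1w}\s n\,\nabla_w\big)[\gamma_\mu,\gamma_\nu]\,\s n\,\rho .
 \label{F0}
\end{equation}

\section{Three-particle operators}\label{sec:three}

By rule (i), the first equation in (\ref{main}) follows once $\mathcal F=\mathsf F-\mathsf F^c$ is established for constant $K_N$.
I first show this up to a factor, and then fix the factor.

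\subsection{The shape}

The expression (\ref{F0}) solves the free equations of motion in all three points.
\begin{itemize}
\item The Dirac equation in $x_2$ follows from $\gamma^\nu\s n\gamma_\nu=-2\s n$.
\item Apart from $\xi_1$, the point $x_1$ enters only through $\s x_1\s n[\gamma_\mu,\gamma_\nu]\s n$.
The Dirac equation in $x_1$ then follows from $\s n^2=0$ and $\gamma^\alpha[\gamma_\mu,\gamma_\nu]\gamma_\alpha=0$.
\item In each chiral block $\mathsf F$ is a curl of definite duality, so it obeys Maxwell's equations.
\end{itemize}
In two-component notation $\mathsf F$ describes $\bar\psi_{\dot\alpha}f_{\beta\gamma}\psi_\alpha$, in which the gluon and the quark have the same chirality.
The other gluon chirality is fixed by $\mathcal F^c=-\mathcal F$, and the other quark chirality by parity.

Let $\bar n=\lambda\tilde\lambda$ be a null vector with $n\bar n=1$, and let ``$+$'' denote contraction with $\lambda$ or $\tilde\lambda$.
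An operator $\bar\psi f\psi$ with the dimension and spin projections of $K_N(\bar n)$ has $N-1$ derivatives.
All its dotted indices are ``$+$'', and exactly one undotted index is ``$-$''.
The polynomial $\Psi_{\beta\gamma,\alpha}$ that represents $\bar\psi_+f_{\beta\gamma}\psi_\alpha$ therefore has the components
\[
 \Psi_{++,-}(\xi),\qquad \Psi_{+-,+}(\xi),\qquad \Psi_{++,+}=\textstyle\sum_i\upsilon_i\,p_i(\xi),
\]
where $\upsilon$ is the coordinate conjugate to $D_{-+}$.

The field equations give $p_2=\nabla_2\Psi_{++,-}$ and $p_w=\nabla_w\Psi_{+-,+}$. Translation invariance gives $\sum p_i=0$.
The Lorentz transformation $\upsilon\to\upsilon+\epsilon\xi$ leaves $n$ fixed and gives $\sum\xi_ip_i+\Psi_{++,-}+2\Psi_{+-,+}=0$.
If $\Psi_{++,-}=0$, these imply $(2+\xi_{w1}\nabla_w)\Psi_{+-,+}=0$, which has no nonzero polynomial solution.
It is thus enough to compare $\Psi_{++,-}$, and by translation invariance only at $\xi_w=0$.

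Put all points on the line along $\bar n$, and contract Eq.~(\ref{F0}) with $\bar n^\mu e^\nu$ for a transverse $e$.
The result is $-\s{\bar n}\s e\s n\,(2-\xi_{1w}\nabla_w)\rho$. Expanding Eq.~(\ref{rho}) gives
\begin{equation}
 \Psi_{++,-}\propto\sum_{i+j=N-1}\frac{\xi_{1w}^i\,\xi_{w2}^j}{i!\,j!}\,
 \frac{4(j+2)+i(N+4)}{(i+2)(i+3)(j+1)(j+2)} .
 \label{target}
\end{equation}

This has to be compared with the overlap with $K_N$. I compute $K_N$ from the tree-level form factor of $O_N(\bar n)$. Define
\[
 J_M^{p,p'}(k,l)=\sum_{i+j=M}\frac{k^i(-l)^j}{i!\,j!\,(i+p)!\,(j+p')!},\qquad \delta=\partial_k-\partial_l .
\]
These obey $\delta J_M^{p,p'}=(M+p+p'+1)J_{M-1}^{p+1,p'+1}$. The Gegenbauer polynomial in $O_N$ is proportional to $J_N^{1,1}$.
The function $G=lJ_N^{1,1}=-J_{N+1}^{1,-1}$ satisfies $(k\partial_k^2+2\partial_k+l\partial_l^2)G=0$.

Label the on-shell antiquark, gluon and quark by $1,g,2$, and let $a_i=\langle\lambda i\rangle$, $b_i=[\lambda i]$ and $k_i=a_ib_i$.
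In the gauge $A_+=0$ the two emission diagrams give, up to a constant,
\begin{equation}
 \frac{b_1^2}{b_gb_2\,[1g]}\,G(k_1+k_g,k_2)-\frac{b_1}{b_g\,[2g]}\,G(k_1,k_g+k_2).
 \label{ff}
\end{equation}
The gauge pole at $b_g=0$ cancels between them, as it must.

The divergence acts as $\sum_{h,i,j}\langle hi\rangle[hj]\,\partial_{a_i}\partial_{b_j}$ at fixed brackets.
The choice $\langle1g\rangle=0$, $\langle12\rangle=a_1$, $\langle g2\rangle=a_g$ selects the terms with $\psi_-$.
By the index count above the result contains no square brackets, so one may also take $[12]=0$, $[1g]=b_1$, $[2g]=b_2$. The divergence becomes
\[
 \big[k_1\partial_{b_g}-a_g(b_1\partial_{b_1}+b_2\partial_{b_2})\big]\partial_{a_2}-b_2(a_1\partial_{a_1}+a_g\partial_{a_g})\partial_{b_g}.
\]
Applying it to (\ref{ff}) and using the equation for $G$ yields
\[
 \frac{b_1a_g^2}{k_g^2}\Big\{(k_1+2k_g)\big[\delta G(k_1+k_g,k_2)-\delta G(k_1,k_g+k_2)\big]-k_1k_g\,\delta^2G(k_1,k_g+k_2)\Big\}.
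\]
The factor $b_1a_g^2$ represents $\bar\psi_+f_{++}\psi_-$. At $k_g\to0$ its coefficient is
\begin{equation}
 \big(2+\tfrac12k_1\delta\big)\delta^2G\;\propto\;(4+k_1\delta)J^{3,1}_{N-1}
 =\sum_{i+j=N-1}\frac{k_1^i(-k_2)^j}{i!\,j!}\,\frac{4(j+2)+i(N+4)}{(i+3)!\,(j+2)!}.
 \label{Kpoly}
\end{equation}
Different monomials are orthogonal in the free theory, and
$\|D_+^i\bar\psi_+\|^2\propto i!(i+1)!$, $\|D_+^j\psi_-\|^2\propto j!^2$.
The overlap with $\bar\psi_+(\xi_1\bar n)f_{++}(0)\psi_-(\xi_2\bar n)$ is therefore obtained by the substitution
$k_1^ik_2^j\to(i+1)!\,j!\,\xi_1^i\xi_2^j$. This turns (\ref{Kpoly}) into (\ref{target}), as required.

\subsection{The normalization}

For a straight Wilson line the Dirac equation reads
\begin{equation}
 \s\partial_2\mathcal Q=\int_0^1\!du\,\bar u\,\gamma^\mu z^\nu\mathcal F_{\mu\nu}(x_1,x_2+uz,x_2).
 \label{dirac}
\end{equation}
Evaluate it on the field
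\begin{equation}
 O_N(x,v)=\frac{N+1}{(N+2)^2}\Big[(xv)(nv)^N-\frac{N}{2(N+1)}\,v^2(nx)(nv)^{N-1}\Big],
 \label{linear}
\end{equation}
for which $K_N=(nv)^N$. Let $\zeta=nz$, and expand $\mathcal Q$ around the midpoint $X$. The term with one total derivative must be a combination of
\begin{equation}
 \s z\,\zeta^N\qquad\text{and}\qquad z^2\s n\,\zeta^{N-1}.
 \label{odd}
\end{equation}
Both are odd under the mirror operation, so this term is absent. Thus $\mathcal Q=\s\partial_zO_N(X,z)/(N+1)$.
With the projector $E=\s z\s n/(2\zeta)$, the left side of Eq.~(\ref{dirac}) is
\begin{equation}
 \s\partial_2\mathcal Q=\frac{\zeta^N(1+NE)}{(N+1)(N+2)} .
 \label{lhs}
\end{equation}

On the straight line the two brackets in Eq.~(\ref{F0}) combine into $E(1-\frac12\xi_{1w}\nabla_w)+\bar E(1-\zeta\nabla_2)$, where $\bar E=1-E$.
The contractions needed on the right side are
\begin{gather*}
 \gamma^\mu E[\gamma_\mu,\s z]\s n=8\zeta E,\qquad \gamma^\mu\bar E[\gamma_\mu,\s z]\s n=4\zeta E,\\
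 \gamma^\mu\s n[\gamma_\mu,\s z]=-4\zeta(1+\bar E).
\end{gather*}
Write $\rho(u)=\rho_N(\bar u,u)$. Using the homogeneity of $\rho_N$,
\[
 \gamma^\mu z^\nu(\mathsf F-\mathsf F^c)_{\mu\nu}=-4\zeta^N\Big\{(N+2)E\rho(u)+\big[\bar E(2+u\partial_u)+E(N-u\partial_u)\big]\rho(\bar u)\Big\}.
\]
Integration with the weight $\bar u$ gives $-4\zeta^N(1+NE)\int_0^1\rho\,du$, which has the Dirac structure of Eq.~(\ref{lhs}). Finally,
\[
 -4\int_0^1\!\rho\,du=\frac{4c_N}{N}\sum_{i+j=N-1}\frac{1}{(i+3)(j+1)}=\frac{4c_N\gamma_N}{N(N+3)}=\frac1{(N+1)(N+2)} .
\]
The unknown factor is therefore one, and the first equation in (\ref{main}) is proved.

\section{Two-particle operators}\label{sec:two}

A deformation of the path changes $\mathcal Q_C$ by the flux of $\mathcal F$.
Hence $\mathcal Q_0=\mathcal Q_C-\int_Cdw^\mu\mathcal A_\mu$ does not depend on the path. It is also covariant and mirror symmetric.

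At fixed $x_1$, any spinor-valued polynomial in $z$ is uniquely of the form $M+\s zM'$ with $\s\partial M=0$.
Let $\mathcal B$ be the part $M$ of $\mathcal Q_0$. If $M$ has degree $L$, then $\s zM$ is harmonic and $\s\partial(\s zM)=2(L+2)M$.
This gives the first equation in (\ref{B}), with $\mathcal R=\s z\mathcal Q_0$ on the light cone. It also shows that $\mathcal B$ is characterized by
\[
 \s\partial_2\mathcal B=0,\qquad \s z\,\mathcal B=\s z\,\mathcal Q_0\quad\text{at }z^2=0 .
\]
Both conditions are conformally covariant, so $\mathcal B$ is covariant.

For constant $O_N$ one has $\mathcal Q_0=\s\partial_zO_N(z)/(N+1)=\mathcal B=\mathcal B^c$.
By rule (ii), the difference $\mathcal Q_0-\frac12(\mathcal B+\mathcal B^c)$ depends only on $K_N$.
For constant $K_N$ it is a mirror-symmetric combination of the structures (\ref{odd}), and so it is zero.
By rule (i) it vanishes identically.

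It remains to find $\mathcal R$. The relation just proved implies $\mathcal R=\s z\mathcal B^c$ on the light cone.
At fixed $x_2$, take a term of degree $L$ in one chiral block of $\mathcal B^c$, and write it as $P\s U$ with $P=\frac12(1\pm\gamma_5)$.
Let $H=\gamma^\mu\gamma^\nu(\partial_\mu U_\nu-\partial_\nu U_\mu)$. The Dirac equation in $x_1$ implies $PH=0$, while identically
\[
 \s\partial(zU)=(L+1)\s U+\tfrac14[H,\s z].
\]
Multiplying by $\s zP$ gives $(L+1)\s zP\s U=\s zP\s\partial(zU)$ at $z^2=0$.
On the light cone $zU$ is the corresponding term of $\mathcal O$, because the integral of $\mathcal A$ along a straight line is proportional to $z^2$.
This is the second equation in (\ref{B}), a form of the known off-forward Wandzura--Wilczek relation \cite{BelMul,RadWeiss}.
The derivation of Eq.~(\ref{main}) is complete.

\section{Quasi-GPDs beyond twist four}\label{sec:quasi}

On a straight line $\s x_{1w}\s z=\bar uz^2$. The quasi-GPD operator, for all Dirac structures and all twists, is therefore
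\begin{gather}
 \mathcal Q=\tfrac12(\mathcal B+\mathcal B^c)+\mathcal W,\notag\\
 \mathcal W=z^2\!\int_0^1\!du\,\bar u\,\big[\big(1-\tfrac12\gamma^\nu\s z\,\partial_{2\nu}\big)T\big]_{w=x_2+uz}+\text{mirror}.
 \label{quasi}
\end{gather}

Low twists are found most easily from the conformal images of constant fields,
\[
 K_N=\sigma^{-4}(v\partial\xi)^N,\qquad \xi(x)=nx'.
\]
For these, Eqs.~(\ref{Tlaw}) and (\ref{rho}) give $T$ without integration. Set $x_2=0$, $w=uz$ and $\xi_i=\xi(x_i)$. Then, exactly,
\begin{align}
 \mathcal W=z^2\!\int_0^1\!\frac{du}{\sigma_1^3\sigma_w^2}\Big\{&\bar u\big[\tilde S_1-\tfrac12\s n\s z\nabla_2\big]S_w\s n\,\rho_N(\xi_{1w},\xi_{w2})\notag\\
 &-u\,\s n\tilde S_w\big[\sigma_1+\tfrac12\s zS_1\s n\nabla_1\big]\rho_N(\xi_{w2},\xi_{1w})\Big\}\tilde S_1 .
 \label{gen}
\end{align}

\subsection{Twist five}

Terms in $\mathcal W/z^2$ that are proportional to $z^2$ or $\s z$ have twist six or higher. Drop them, put $s=2zY$,
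and change the integration variable to $\tau=u(1-s)/(1-us)$. With $\Omega=\s z\s Y\s n$ and $\tilde\Omega=\s n\s Y\s z$, Eq.~(\ref{gen}) becomes
\[
 \mathcal W\simeq z^2\zeta^{N-1}\big[f_0\,(\s n-\tilde\Omega)+f_1\Omega+f_2\tilde\Omega\big].
\]
In terms of $h(\tau)=(N+\bar\tau\partial_\tau)\rho(\tau)$, the three functions are
\begin{gather}
 f_0=-\frac{s}{(1-s)^{N+2}}\int_0^1\!d\tau\,\tau\bar\tau\,\frac{h(\tau)+h(\bar\tau)}{1-s\tau},\notag\\
 f_1=\frac{1}{(1-s)^{N+1}}\int_0^1\!\frac{d\tau\,\bar\tau^2\rho(\tau)}{(1-s\bar\tau)^2},\qquad
 f_2=\frac{1}{(1-s)^{N+1}}\int_0^1\!\frac{d\tau\,\bar\tau^2\rho(\tau)}{(1-s\tau)^2}.
\end{gather}
To the same accuracy $K_N=\sigma^{-2N-4}[nv+2(nx)(vY)-2(nv)(xY)]^N$. At $x=uz$ and $v=z$ this gives
\[
 \s\partial_vK_N\simeq N\zeta^{N-1}\frac{\s n-u(\Omega+\tilde\Omega)}{(1-us)^{2N+4}},\qquad
 \s z\s\partial\s\partial_vK_N\simeq\frac{2N(N+3)\,\zeta^{N-1}\,\Omega}{(1-us)^{2N+4}},
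\]
and likewise for the reversed product. Here $\partial$ is the total derivative.

Expansion in $u$ now converts powers of $s$ into derivatives. For a power series $f(s)$, let $\hat f$ be the operator obtained by the substitution
\[
 s^k\to\frac{(2N+3)!}{(2N+3+k)!}\,(z\partial)^k,
\]
and let $g(s)=\int_0^1d\beta\,\beta^{2N+3}f_0'(\beta s)$. Then, for every $N\ge1$ and up to terms of twist six,
\begin{equation}
 \mathcal W=\frac{z^2}{N}\Big[\hat f_0\,\s\partial_v+\frac{\hat f_1+\hat g}{2(N+3)}\,\s z\s\partial\s\partial_v
 +\frac{\hat f_2-\hat f_0+\hat g}{2(N+3)}\,\s\partial_v\s\partial\s z\Big]K_N(x_2,v)\Big|_{v=z}.
 \label{t5}
\end{equation}
Together with the exact Eq.~(\ref{B}), this supplies the twist-five operators that lie beyond the accuracy of Ref.~\cite{BJ}.

\subsection{Two checks}

The projection $\frac14\tr(\s z\mathcal B^c)$ is harmonic at fixed $x_2$, so it equals $[\mathcal O]_{lt}$.
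On the field (\ref{linear}), $\frac14\tr(\s z\mathcal Q_0)=O_N(x_2+z/2,z)$, whose Laplacian is $K_N$. Covariance then gives
\begin{equation}
 \bar q(z)\s z\,q(0)=[\mathcal O]_{lt}+\frac{z^2\,\xi_1^N}{4(N+2)\,\sigma_1^2}+\tfrac14\tr(\s z\mathcal W)
 \label{slash}
\end{equation}
on the fields used in Eq.~(\ref{gen}).

The first check is against Ref.~\cite{BJ}, where the divergence is normalized by $K_N=\frac{(N+1)!}{(2N+1)!}(\partial\mathcal O)_N$.
For $N=1$ the second term in (\ref{slash}) reproduces the coefficient $1/36$ in their Eq.~(3.2).
At twist four the last term is $z^2\hat f_0K_N$. It corresponds to the last line of their Eq.~(3.17),
which is given in their Eqs.~(3.30) and (3.31) by sums of ${}_3F_2$ functions.
For $N=1$ both expressions give
\[
 \frac{5}{3\,(k+5)!}\sum_{j=0}^{k-1}(k-j)\frac{j+1}{j+3}
\]
as the coefficient of $z^2(z\partial)^k(\partial\mathcal O)_N$. For $(N,k)=(2,1)$, $(2,2)$ and $(3,1)$ both give
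$1/12800$, $1/25600$ and $683/131880000$, respectively.

The second check is at twist six. Take $N=1$ and average the $z^4$ term of Eq.~(\ref{slash}) over the directions of $z$, which removes $[\mathcal O]_{lt}$.
To first order in $Y$, Eq.~(\ref{gen}) gives $\mathcal W=\frac{z^2}{36}[\zeta\s Y-(nY)\s z]$, and $\partial^\mu K_{1\mu}=4nY$.
The average is $(\frac1{24}-\frac1{48})z^4\,nY=\frac{z^4}{192}\partial^\mu K_{1\mu}$.

By mirror symmetry the same term can be computed from $\bar q(0)\s z\,q(-z)$. Up to four-quark operators, the equations of motion give
\[
 -\frac{z^4}{144}\,\bar q\big(\s DD^2+D_\mu\s DD^\mu+D^2\s D\big)q=\frac{z^4}{48}\,\bar q\,iF_{\nu\mu}\gamma^\nu D^\mu q .
\]
Only the part that is even under charge conjugation contributes, and in that part $D^\mu$ is half the total derivative.
Since $K_{1\mu}=2\bar q\,iF_{\nu\mu}\gamma^\nu q$, the result is again $\frac{z^4}{192}\partial^\mu K_{1\mu}$.

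\section{Brief summary and outlook}

Equations (\ref{main})--(\ref{T}) give the kinematic part of every flavor-nonsinglet chiral-even operator at every twist.
They extend the projection of Ref.~\cite{BM} and the quasi-GPD corrections of Ref.~\cite{BJ} beyond twist four.
Unlike the method of Ref.~\cite{BJM1}, they do not require the operator to be a product of conformal currents.
The path-independent part is expressed directly through the light-ray operator. All dependence on the Wilson line, and all factors $1/\gamma_N$,
sit in the line integral of one potential.

The results hold at tree level and for massless quarks. The line integral remains a sum over conformal moments, and I have not studied
the convergence of this sum for realistic GPDs. Flavor-singlet and chiral-odd operators are not covered.
They require the corresponding divergences and, in the singlet case, a treatment of quark-gluon mixing.

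\end{document}
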